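\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\Ex}{\mathcal E}
\newcommand{\Hy}{\mathcal H}
\newcommand{\Rad}{\mathfrak R}
\newcommand{\eps}{\varepsilon}

\title{Minimax Regression in Expectation and in High Probability:\\ The Limits of Online-to-Batch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether the minimax excess risk of bounded least-squares regression, defined in expectation, can always be attained with high probability. It cannot. For every $\beta<1/2$, we construct a convex class that is learnable at rate $T^{-\beta}$ in expectation, although every estimator is polynomially slower with probability tending to one. The threshold $1/2$ is exact. We also determine the worst-case price of confidence. If a class has expected minimax excess risk $V\ge 1/T$, a tuning-free estimator achieves $O(V^{3/4}+\log(1/\delta)/T)$ with probability $1-\delta$, and the exponent $3/4$ cannot be improved. Finally, we show that no estimator improves on the rate $T^{-1/p}$ over all classes with entropy exponent $p>2$, which answers a question of Rakhlin, Sridharan and Tsybakov, and we find the optimal dependence on the level of misspecification. The separations rest on a secret-sharing scheme indexed by a random hypergraph.
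\end{abstract}

\section{Introduction}

A basic goal of statistical learning is to predict almost as well as the best function in a class $\F$. Given $T$ i.i.d.\ copies of a bounded pair $(X,Y)$, one seeks an estimator $\hat f$, not necessarily in $\F$, with small excess risk
\[
\Ex(\hat f)=L(\hat f)-\inf_{f\in\F}L(f),\qquad L(f)=\E\,(f(X)-Y)^2 .
\]
Minimax theory usually measures $\Ex(\hat f)$ in expectation. In applications, one wants a bound that holds for the sample at hand, with high probability.

Online learning is a standard route to both kinds of bound. If $\hat f_t$ is built from the first $t-1$ observations, then by Jensen's inequality the average $\bar f_T=\frac1T\sum_t\hat f_t$ satisfies
\begin{equation}\label{eq:otb}
\Ex(\bar f_T)\le \frac1T\sum_{t=1}^T\Ex(\hat f_t).
\end{equation}
The sum is called the stochastic regret. Its expectation is often easy to bound, and its fluctuations are harder to control. Recently, Liautaud, Gaillard and Wintenberger \cite{LGW} controlled them for well-specified regression over Besov balls on $d$-dimensional domains. They point out that generic conversions are too slow for smoothness $s<d/2$, that is, for minimax rates slower than $T^{-1/2}$. Their work belongs to a long series of results in which a rate known in expectation is later attained with high probability \cite{Aud,LR,Win,HZC}. This raises a general question:
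\begin{center}
\emph{Can the minimax rate in expectation always be attained with high probability?}
\end{center}
Markov's inequality does not settle this even at constant confidence, because the excess risk of an improper estimator can be negative.

We show that the answer is no, and that it changes exactly at the rate $T^{-1/2}$. For slower rates, the obstruction applies to every estimator, and hence to every online-to-batch conversion.

\paragraph{Notations.}
We write $[m]=\{1,\dots,m\}$. The letters $c,C$ denote positive constants that may change from line to line; they are universal unless a dependence is indicated. The norm $\|\cdot\|$ and the product $\langle\cdot,\cdot\rangle$ are those of $L^2(P_X)$. Their empirical versions, and that of $L$, carry the subscript $T$. The $\sigma_i$ are independent uniform signs.

\paragraph{Contributions and outline of the paper.}
Section~\ref{sec:upper} gives a high-probability guarantee for an arbitrary class in terms of its minimax rates in expectation (Theorem~\ref{th:upper}). It then determines the worst-case gap between well-specified and misspecified regression for classes of polynomial entropy (Theorem~\ref{th:rst}). Section~\ref{sec:sep} contains our main results. Theorem~\ref{th:fixed} separates the rates in expectation and in probability for a fixed convex class. Theorem~\ref{th:tight} shows that the exponent $3/4$ in Theorem~\ref{th:upper} is optimal. The proofs are in the appendix.

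\subsection{Related work}

\paragraph{Minimax risk and minimax regret.}
Metric entropy determines the rates of well-specified estimation \cite{YB}. For classes with entropy $O(\gamma^{-p})$ at scale $\gamma$, Rakhlin, Sridharan and Tsybakov \cite{RST} showed that the rate $T^{-2/(2+p)}$ survives misspecification when $p<2$. For $p>2$, they proved an upper bound $T^{-1/p}$ and a lower bound $T^{-1/(p-1)}$, and left open whether $T^{-1/p}$ is necessary for improper estimators. It is known to be necessary in online and transductive regression \cite{RS,JPR}. Those lower bounds use a comparator chosen in hindsight and do not apply to the excess risk. For misspecified batch learning under the logarithmic loss, see \cite{VF}.

\paragraph{Expectation versus high probability.}
Several estimators that are optimal in expectation have poor deviations. Examples are progressive mixtures \cite{Aud}, classical improper linear predictors \cite{MVZ} and some one-inclusion rules \cite{ACSZ}. These results concern particular algorithms. Lower bounds on minimax quantiles of nonnegative losses are developed in \cite{MVS}. To our knowledge, no polynomial gap between the minimax excess risks in expectation and in probability was known for bounded regression.

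\paragraph{Origin of the techniques.}
Our upper bound combines a two-atom version of $Q$-aggregation \cite{DRZ,LR} (see also the midpoints in \cite{Men}) with the offset method of \cite{LRS,KRV}. The idea of gaining a small advantage by memorizing the sample comes from weak learning \cite{GKS}, and it also underlies the lower bound in \cite{RST}. The secret-sharing scheme is that of Ito, Saito and Nishizeki \cite{ISN}. Secret sharing was used in \cite{JAD} to defeat a family of multiclass learning rules.

\section{High-probability guarantees for an arbitrary class}\label{sec:upper}

\paragraph{Setting.}
Functions in $\F$ map $\X$ to $[-1,1]$, and $P$ is any distribution on $\X\times[-2,2]$. As in \cite{RS,JPR}, the labels have a wider range than the class. Let $\eta(x)=\E[Y\mid X=x]$. We compare the \emph{minimax risk}, the \emph{minimax regret} and the \emph{minimax quantile}:
\begin{gather*}
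W_T=\inf_{\hat f}\sup_{P:\,\eta\in\F}\E\,\Ex(\hat f),\qquad
V_T=\inf_{\hat f}\sup_{P}\E\,\Ex(\hat f),\\
Q_{T,\delta}=\inf\Big\{r\ge0:\ \text{some $\hat f$ satisfies }\sup_P\PP\big(\Ex(\hat f)>r\big)\le\delta\Big\}.
\end{gather*}
Estimators may be randomized and improper. Clearly $0\le W_T\le V_T$. We make the usual measurability assumptions and suppose that empirical minimizers exist. This holds for all the classes we construct.

\subsection{Algorithm: Penalized Midpoints}

\begin{algo}[Penalized midpoint]\label{alg:mid}
Choose $(\hat f_1,\hat f_2)\in\F^2$ minimizing
\[
\Psi(f,g)=\tfrac12\big(L_T(f)+L_T(g)\big)-\tfrac18\|f-g\|_T^2 ,
\]
and output $\hat f=(\hat f_1+\hat f_2)/2$.
\end{algo}

\paragraph{First result: a guarantee that always holds.}

\begin{theorem}\label{th:upper}
For every $\F$, $P$, $T\ge1$ and $\delta\in(0,1)$, Algorithm~\ref{alg:mid} satisfies, with probability at least $1-\delta$,
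\begin{equation}\label{eq:main}
\Ex(\hat f)\le C\min\Big\{\big(W_T+\tfrac1T\big)^{1/2},\ \big(V_T+\tfrac1T\big)^{3/4}\Big\}+C\,\frac{\log(1/\delta)}T .
\end{equation}
If moreover $W_T\le AT^{-\beta}$ for all $T$, with $\beta\in(1/2,1)$, then with the same probability
\[
\Ex(\hat f)\le C_{A,\beta}\Big(T^{-\beta}+\frac{\log(1/\delta)}T\Big).
\]
For $\beta=1/2$, this holds with $T^{-1/2}\log(eT)$ in place of $T^{-\beta}$.
\end{theorem}

The proof is in Appendix~\ref{app:upper}. The second statement says that confidence is free for polynomial rates faster than $T^{-1/2}$. It is essentially a consequence of \cite{YB,RST}, and we include it to locate the threshold. The new part is \eqref{eq:main}, which needs no entropy condition.

To see where $3/4$ comes from, suppose that $\F$ can fit arbitrary signs at amplitude $\eps$ on $T$ points. If the labels have mean $\pm a$ on these points, the best function in $\F$ improves on the zero predictor by about $a\eps$. A learner sees each point $O(1)$ times and improves by about $a^4$. Taking $a$ of order $\eps^{1/3}$ forces $V_T\gtrsim\eps^{4/3}$, whereas Algorithm~\ref{alg:mid} pays about $\eps$.

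\subsection{From minimax risk to minimax regret}

Let $\Delta(P)=\inf_{f\in\F}\|f-\eta\|$ be the level of misspecification. Let $H(\gamma)$ be the supremum, over finitely supported probability measures $\mu$, of the logarithm of the $\gamma$-covering number of $\F$ in $L^2(\mu)$. Let $H_\infty(\gamma)\ge H(\gamma)$ be its analogue for the sup-norm. Covers have their centers in $\F$. For $p>2$, define
\[
\psi_T(\Delta)=T^{-\frac2{2+p}}+\Delta^{1-\frac2p}\,T^{-\frac1p}.
\]

\paragraph{Second result: the optimal rate at every level of misspecification.}

\begin{theorem}\label{th:rst}
Let $p>2$.
\begin{enumerate}
\item[(i)] Suppose that $H_\infty(\gamma)\le A\gamma^{-p}$ for all $\gamma>0$. There is an estimator such that, for all $P$ and $\delta$, with probability at least $1-\delta$,
\[
\Ex(\hat f)\le C_{A,p}\Big(\psi_T(\Delta(P))+\frac{\log(1/\delta)}T\Big).
\]
\item[(ii)] There is a class with $H_\infty(\gamma)\le C_p\gamma^{-p}$ that has the following property. For all $T\ge T_0(p)$, all $\Delta\in[0,1]$ and every estimator, some $P$ with $Y\in\{\pm1\}$ and $\Delta(P)\le\Delta$ satisfies $\E\,\Ex(\hat f)\ge c_p\,\psi_T(\Delta)$. The same lower bound holds for the convex hull of this class, which has $H(\gamma)\le C_p\gamma^{-p}$.
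\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:rst}. At $\Delta=1$, part (ii) gives $V_T\ge c_pT^{-1/p}$. After an affine change of labels, this answers the question of \cite{RST}. Since $W_T=O(T^{-2/(2+p)})$ for this class, letting $p\to\infty$ shows that the exponent $1/2$ in \eqref{eq:main} is optimal.

For $\Delta\ge T^{-1/(2+p)}$, the bound of \cite[Theorem 5]{RST} is $\min\{\Delta^2,T^{-1/p}\}$. Part (i) improves on it polynomially between the two extremes, under the stronger sup-norm condition. Besov balls compactly embedded in $L^\infty$ satisfy this condition with $p=d/s$. For them, when $s<d/2$, part (i) extends the rate $T^{-2s/(2s+d)}$ of \cite{LGW} to misspecified models with bounded labels.

\section{Separating expectation from high probability}\label{sec:sep}

We now build classes on which a learner can be accurate on average, although it is typically inaccurate. The covariates carry shares of a key. A rare configuration of the sample reveals the key, and the learner then does far better than any function in the class. The difficulty is that such a gain must be available under \emph{every} distribution, including those designed to avoid these configurations.

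\subsection{Secret sharing on a hypergraph}

\paragraph{The class.}
Let $\Hy$ be a $k$-uniform hypergraph on $[m]$. A set of vertices is \emph{independent} if it contains no edge. Let $\mathcal I$ be the family of all independent sets. A \emph{key} is a family $\theta=(\theta_I)_{I\in\mathcal I}$ of vectors $\theta_I\in\{\pm1\}^m$. For $v\in[m]$, define
\[
s_\theta(v)=\prod_{I\in\mathcal I}\theta_I(v),\qquad
x_\theta(v)=\Big(v,\ (\theta_I)_{I\in\mathcal I,\ v\notin I}\Big).
\]
Let $\X_0$ be the finite set of all points $x_\theta(v)$. Let $h_\theta$ equal $s_\theta(v)$ at $x_\theta(v)$, for each $v$, and zero elsewhere. For $\eps\in(0,1]$, set
\[
\F(\Hy,\eps)=\eps\cdot\operatorname{conv}\{\pm h_\theta:\ \theta\text{ a key}\}.
\]
We write $P_\theta$ for the law of $(x_\theta(v),s_\theta(v))$ with $v$ uniform on $[m]$.

\paragraph{Revealing and hiding.}
The construction has two properties.
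\begin{enumerate}
\item[(R)] If $e$ is an edge, the points $(x_\theta(v))_{v\in e}$ determine $\theta$. Indeed, every $I\in\mathcal I$ misses some $v\in e$, and $x_\theta(v)$ then lists $\theta_I$.
\item[(H)] If $I\in\mathcal I$ and $\theta$ is uniform, then $s_\theta$ is uniform and independent of $(x_\theta(v))_{v\in I}$. Indeed, none of these points lists the factor $\theta_I$.
\end{enumerate}
It matters that an edge reveals the whole key, so that the learner also recovers the support of $h_\theta$.

\subsection{Algorithm: Memorize, Decode and Aggregate}

\begin{algo}[Memorize, decode and aggregate]\label{alg:mda}
Let $\tau=\lfloor T/2\rfloor$.
\begin{enumerate}
\item For $x\in\X_0$, let $\hat g(x)$ be half the average label observed at $x$ among the first $\tau$ observations. Set $\hat g=0$ at all other points, including the unobserved ones.
\item Call a key $\theta$ \emph{revealed} if the first $\tau$ covariates include $(x_\theta(v))_{v\in e}$ for some edge $e$. Let $\mathcal L$ consist of $\hat g$ and of the functions $h_\theta$ for all revealed keys.
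\item On the remaining observations, run Algorithm~\ref{alg:mid} with the finite class $\{(i/\tau)g:\ g\in\mathcal L,\ i\in\mathbb Z,\ |i|\le\tau\}$.
\end{enumerate}
\end{algo}

We choose $\Hy$ sparse, so that a sample from $P_\theta$ is unlikely to contain an edge, but with no large independent set. Every distribution then falls into one of two cases. If it is concentrated on a few points of the support of $h_\theta$, memorization helps. If it is spread out, an edge appears with a small but sufficient probability.

\begin{proposition}\label{pr:block}
Let $k,n\ge2$ be integers, $\eps\in[1/n,1]$ and $1/n\le t\le n\eps/200$. Set
\[
N=\big\lceil (6k^kn^k t^{-1}\log n)^{1/(k-1)}\big\rceil .
\]
There is a $k$-uniform hypergraph $\Hy$ such that $\F=\F(\Hy,\eps)$ has the following properties.
\begin{enumerate}
\item[(a)] For every estimator using at most $n$ observations, there is a key $\theta$ such that, under $P_\theta$,
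\[
\PP\big(\Ex(\hat f)\ge\eps/2\big)\ge e^{-t}\Big(1-\frac{145\,t}{n\eps}\Big).
\]
\item[(b)] Let $T\ge2$ and $B=\eps^{4/3}(1+N/T)^{2/3}+T^{-1}\log T$. For every $P$, Algorithm~\ref{alg:mda} satisfies
\[
\E\,\Ex(\hat f)\le C_k\Big[B+\eps\Big(\frac{\eps N^{k-1}}{T^k}\Big)^{\frac1{k+1}}\Big],
\qquad
\PP\Big(\Ex(\hat f)\le C_k\Big[B+\frac{\eps N^{1-1/k}}T\Big]\Big)\ge\frac12 .
\]
\item[(c)] For every $P$ and $T\ge2$, the empirical risk minimizer over $\F$ satisfies $\E\,\Ex(\hat f)\le C\eps\sqrt{N\log (T)/T}$.
\end{enumerate}
Parts (b) and (c) remain valid on any domain containing $\X_0$, with all functions extended by zero.
\end{proposition}

The proof is in Appendix~\ref{app:block}.

\paragraph{Third result: different minimax rates for one convex class.}

\begin{theorem}\label{th:fixed}
For every $\beta\in(0,1/2)$, there exist $\beta'<\beta$ and a convex, symmetric class $\F$ on a countable domain such that:
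\begin{enumerate}
\item[(i)] $V_T\le C_\beta T^{-\beta}$ for all $T\ge1$;
\item[(ii)] for every sequence of estimators $\hat f_T$, there are distributions $P_T$ with $Y\in\{\pm1\}$ under which $\PP\big(\Ex(\hat f_T)\ge c_\beta T^{-\beta'}\big)\to1$.
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{th:upper}, this gives a dichotomy for $\beta\in(0,1)$. Up to a logarithm at $\beta=1/2$, the rate $T^{-\beta}$ transfers from expectation to high probability for all classes if and only if $\beta\ge1/2$.

The theorem also applies to online learning. Running the estimator from (i) at each round gives expected stochastic regret $O(T^{1-\beta})$. By \eqref{eq:otb} and (ii), every online algorithm has stochastic regret at least $c_\beta T^{1-\beta'}$ with probability tending to one, under suitable i.i.d.\ data.

\paragraph{Fourth result: the size of the gap.}
The gap $\beta-\beta'$ produced by our proof is small. Larger gaps appear when the class may depend on $T$.

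\begin{theorem}\label{th:tight}
The following hold with convex, symmetric classes on finite domains.
\begin{enumerate}
\item[(i)] There are classes $\F_T$ with $V_T\le C\log(T)/T$ such that every estimator has excess risk at least $\frac12T^{-7/8}$ with probability $1-o(1)$, under some distribution.
\item[(ii)] For every $\kappa>3/4$ and $K>0$, there exist $T$, $\delta$ and $\F$ such that
\[
Q_{T,\delta}>K\Big[\big(V_T+Q_{T,1/2}+\tfrac1T\big)^{\kappa}+\sqrt{\tfrac{\log(1/\delta)}T}\Big].
\]
\end{enumerate}
\end{theorem}

Theorems~\ref{th:fixed} and~\ref{th:tight} are proved in Appendix~\ref{app:sep}. Part (ii) shows that $3/4$ is the best exponent in \eqref{eq:main}, even if a slower deviation term is allowed. It involves the median $Q_{T,1/2}$ as well as $V_T$, so this gap is not an effect of averaging negative excess risks. In particular, confidence cannot in general be boosted at an additive cost of $\sqrt{\log(1/\delta)/T}$.

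\section{Conclusion}

Minimax rates in expectation and in high probability can differ polynomially in bounded regression. Among polynomial rates, this happens exactly for those slower than $T^{-1/2}$, and the best general guarantee raises the expected regret to the power $3/4$.

We have not determined the worst gap at constant confidence: when $V_T$ is of order $1/T$ up to logarithms, the exponent lies between $3/4$ and $7/8$. The optimal $\beta'$ in Theorem~\ref{th:fixed} is also unknown. Our separating classes are artificial, and it would be useful to have structural conditions that rule out the gap.

\appendix

\section{Proof of Theorem~\ref{th:upper}}\label{app:upper}

The standard facts (F1)--(F6) and Lemmas~\ref{le:ent} and~\ref{le:rad} are in Appendix~\ref{app:tech}. Define the local Rademacher complexity
\[
\Rad_T(\gamma)=\sup_{x_1,\dots,x_T}\ \sup_{g\in\F}\ \E\sup_{f\in\F:\ \|f-g\|_T\le\gamma}\ \frac1T\sum_{i=1}^T\sigma_i(f-g)(x_i).
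\]
By Cauchy--Schwarz, $\Rad_T(\gamma)\le\gamma$.

\begin{proposition}\label{pr:mid}
For every $\gamma>0$, Algorithm~\ref{alg:mid} satisfies, with probability at least $1-\delta$,
\[
\Ex(\hat f)\le C\Big(\gamma^2+\Rad_T(\gamma)+\frac{H(\gamma)+\log(1/\delta)}T\Big).
\]
For a finite class, this gives $\Ex(\hat f)\le C\log(|\F|/\delta)/T$ and $\E\,\Ex(\hat f)\le C\log(e|\F|)/T$.
\end{proposition}

\begin{proof}
It suffices to bound $L(\hat f)-L(f^*)$ for a fixed $f^*\in\F$.

\emph{Offset inequality.} Let $\hat h=\hat f-f^*$ and $D=\|\hat f_1-\hat f_2\|_T^2$. We have
\[
\tfrac12\big(L_T(\hat f_1)+L_T(\hat f_2)\big)=L_T(\hat f)+\tfrac D4,\qquad
\|\hat f_1-f^*\|_T^2+\|\hat f_2-f^*\|_T^2=2\|\hat h\|_T^2+\tfrac D2 .
\]
Substituting into $\Psi(\hat f_1,\hat f_2)\le\frac12[\Psi(\hat f_1,f^*)+\Psi(\hat f_2,f^*)]$ gives
\[
L_T(\hat f)\le L_T(f^*)-\tfrac14\|\hat h\|_T^2-\tfrac D{16}.
\]
Let $\mathcal D=\frac12(\F+\F)-f^*$ and $\phi_h(x,y)=2h(x)(f^*(x)-y)+\frac98h(x)^2$. Write $\hat P$ for the empirical measure. The last display implies
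\[
L(\hat f)-L(f^*)\le S:=\sup_{h\in\mathcal D}\Big\{(P-\hat P)\phi_h-\tfrac18(P+\hat P)h^2\Big\}.
\]

\emph{Symmetrization.} Introduce an independent copy of the sample and swap the pairs at random. By Jensen's inequality and Cauchy--Schwarz, for $\lambda>0$,
\begin{equation}\label{eq:sym}
\E e^{\lambda TS}\le\E\exp\Big(2\lambda\sup_{h\in\mathcal D}\sum_{i=1}^T\big[\sigma_i\phi_h(X_i,Y_i)-\tfrac18h(X_i)^2\big]\Big).
\end{equation}

\emph{Covering.} Condition on the sample and cover $\F$ by at most $e^{H(\gamma)}$ empirical balls of radius $\gamma$. Averaging pairs of balls covers $\mathcal D$ by at most $e^{2H(\gamma)}$ cells. Each cell has a center $h_j$, and its elements satisfy $\|h-h_j\|_T\le\gamma$. Hence $\|h\|_T^2\ge\frac12\|h_j\|_T^2-\gamma^2$ on the cell.

Let $U_j$ be the supremum of $\sum_i\sigma_i\phi_h(X_i,Y_i)$ over cell $j$. As a function of $h(x)\in[-2,2]$, the quantity $\phi_h$ is $11$-Lipschitz and vanishes at $0$. By (F1), $\E_\sigma U_j\le11T\Rad_T(\gamma)$. Moreover, $U_j$ is a convex function of $\sigma$ with Lipschitz constant at most $11\sqrt T(\|h_j\|_T+\gamma)$. By (F2), the contribution of cell $j$ to the conditional expectation in \eqref{eq:sym} is at most
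\[
\exp\Big(22\lambda T\Rad_T(\gamma)+C\lambda^2T\big(\|h_j\|_T^2+\gamma^2\big)-\tfrac{\lambda T}8\|h_j\|_T^2+\tfrac{\lambda T}4\gamma^2\Big).
\]
For a small universal $\lambda$, the coefficient of $\|h_j\|_T^2$ is negative. Summing over the cells and applying Markov's inequality proves the first claim. For a finite class, let $\gamma\to0$ and then integrate the tail.
\end{proof}

\paragraph{Proof of \eqref{eq:main}.}
Let $v$ be either $W_T+1/T$ or $V_T+1/T$. Since $\Ex(\hat f)\le9$, we may assume $v\le1/32$. Take $\gamma^2=32v$. Apply Lemma~\ref{le:ent} successively at the radii $r=2,1,\frac12,\dots$ that exceed $\gamma$. This gives
\[
\frac{H(\gamma)}T\le C\Big(v+\frac{\log(eT)}T\Big)\log\frac4\gamma\le Cv\log^2\frac ev\le Cv^{3/4}.
\]
In the first case, $\Rad_T(\gamma)\le\gamma\le Cv^{1/2}$. In the second, Lemma~\ref{le:rad} gives $\Rad_T(\gamma)\le Cv^{3/4}$. Use Proposition~\ref{pr:mid} with the choice of $v$ that yields the smaller bound.

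\paragraph{Polynomial rates.}
Here constants depend on $A$ and $\beta$. Set $p=2(1-\beta)/\beta\in(0,2]$. At radius $r\le2$, apply Lemma~\ref{le:ent} with sample size $T'=\lceil(64A/r^2)^{1/\beta}\rceil$. The logarithm of the local covering number is then at most $C(T')^{1-\beta}\le Cr^{-p}$. Summing over dyadic radii gives $H(\gamma)\le C\gamma^{-p}$.

Take $\gamma^2=T^{-\beta}$, so that $H(\gamma)/T\le CT^{-\beta}$. If $p<2$, (F3) gives $\Rad_T(\gamma)\le C\gamma^{1-p/2}T^{-1/2}=CT^{-\beta}$. If $p=2$, it gives $\Rad_T(\gamma)\le CT^{-1/2}\log(eT)$. Proposition~\ref{pr:mid} concludes the proof.\qed

\section{Proof of Theorem~\ref{th:rst}}\label{app:rst}

In this section, constants depend on $A$ and $p$.

\paragraph{Upper bound.}
Assume $T\ge2$. For $0\le j\le\lceil\log_2(9T)\rceil$, let $\F_j\subset\F$ be a minimal sup-norm cover at scale $\gamma_j=2^{-j}$. On the first half of the sample, run Algorithm~\ref{alg:mid} on each $\F_j$. On the second half, run it on the finite class of the resulting estimators.

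The entropy of $\F_j$ at scale $u$ is at most $C\max\{u,\gamma_j\}^{-p}$. Since $p>2$, (F3) bounds its local Rademacher complexity by $C\gamma_j^{1-p/2}T^{-1/2}$. Let $\bar\Delta=\max\{\Delta(P),T^{-1/(2+p)}\}\le3$. Choose $f^*\in\F$ with $L(f^*)\le\inf_\F L+1/T$, so that $\|f^*-\eta\|\le2\bar\Delta$. Its nearest point in $\F_j$ has risk at most $L(f^*)+4\bar\Delta\gamma_j+\gamma_j^2$.

Fix $j$ and apply Proposition~\ref{pr:mid} to both stages, with $\gamma=T^{-1/(2+p)}$ in the first. With probability at least $1-\delta$,
\[
\Ex(\hat f)\le C\Big(T^{-\frac2{2+p}}+\gamma_j^{1-p/2}T^{-1/2}+\bar\Delta\gamma_j+\gamma_j^2+\frac{\log(1/\delta)}T\Big).
\]
Choose $\gamma_j$ within a factor $2$ of $(T\bar\Delta^2)^{-1/p}$, which is at most $\bar\Delta$. Each of the first four terms is then at most $C\bar\Delta^{1-2/p}T^{-1/p}\le C\psi_T(\Delta(P))$.

\paragraph{The class for the lower bound.}
Let $\X$ be the disjoint union of the cubes $\{\pm1\}^N$, where $N$ ranges over the powers of two. Set $\eps_N=N^{-1/p}$. For $S\subset[N]$, let $\chi_S(x)=\prod_{i\in S}x_i$ on the cube of dimension $N$, and $\chi_S=0$ elsewhere. The class consists of $0$ and of all the functions $\eps_N\chi_S$.

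The functions with $\eps_N\le\gamma$ are within $\gamma$ of $0$. Counting the others gives $H_\infty(\gamma)\le C\gamma^{-p}$. For the convex hull, apply (F4) on each cube with $\eps_N>\gamma$, under the conditional measure on that cube. This gives
\[
H(2\gamma)\le C\sum_{N<\gamma^{-p}}N\eps_N^2\gamma^{-2}\le C\gamma^{-p},
\]
where the sum is over powers of two and we used $p>2$.

\paragraph{Lower bound.}
Fix $N$ and $a\in[\eps_N,1]$ with $N\ge4Ta^2$. Let $X$ be uniform on $\{\pm1\}^N$, and let $Y\in\{\pm1\}$ have conditional mean $a\chi_S(X)$, with $S$ uniformly random. Then $\Delta(P)\le a-\eps_N$. Clipping $\hat f$ to $[-1,1]$ does not increase its risk, so we assume $|\hat f|\le1$. Comparing with $\eps_N\chi_S$ gives
\[
\Ex(\hat f)\ge a\eps_N-2a\langle\chi_S,\hat f\rangle .
\]
Consider the null model in which the labels are independent uniform signs. There, $\hat f$ is independent of $S$, and Bessel's inequality gives $\E_0\langle\chi_S,\hat f\rangle^2\le2^{-N}$. The likelihood ratio $\prod_i(1+aY_i\chi_S(X_i))$ has second moment $(1+a^2)^T\le e^{N/4}$. By Cauchy--Schwarz,
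\[
\E|\langle\chi_S,\hat f\rangle|\le(e^{N/4}2^{-N})^{1/2}\le e^{-N/5}.
\]
Hence $\E\,\Ex(\hat f)\ge a\eps_N/2$ for some $S$, once $N\ge N_0(p)$.

If $\Delta\ge T^{-1/(2+p)}$, take $a=\Delta$ and $N\in[4Ta^2,8Ta^2)$. Then $\eps_N\le a$ and $a\eps_N\ge c\psi_T(\Delta)$. Otherwise, take the smallest $N$ with $N^{1+2/p}\ge4T$, and set $a=\eps_N$. Then $\Delta(P)=0$ and $a\eps_N\ge cT^{-2/(2+p)}\ge c\psi_T(\Delta)$. In both cases $N\ge T^{p/(2+p)}$, so $N\ge N_0(p)$ for large $T$. The argument applies to any larger class, in particular to the convex hull.\qed

\section{Proof of Proposition~\ref{pr:block}}\label{app:block}

\paragraph{Step 1: Lower bound for a given hypergraph.}
Take $m=n^3$ and let $\theta$ be uniform. Let $A\subset[m]$ be the set of vertices in a sample of size $n$ from $P_\theta$. It is independent of $\theta$. When $A\in\mathcal I$, define
\[
A^+=A\cup\{v:\ A\cup\{v\}\notin\mathcal I\},\qquad b_1=|A^+|/m .
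\]
Call an ordered pair $(v,v')$ of vertices outside $A^+$ \emph{bad} if $v=v'$ or $A\cup\{v,v'\}\notin\mathcal I$. Let $b_2$ be the number of bad pairs divided by $m^2$.

As in Appendix~\ref{app:rst}, we may assume $|\hat f|\le1$. Comparing with $\eps h_\theta$ gives
\[
\Ex(\hat f)\ge2\eps-\eps^2-2\langle h_\theta,\hat f\rangle\ge\eps-2b_1-2Z,\qquad
Z=\frac1m\sum_{v\notin A^+}s_\theta(v)\,\hat f(x_\theta(v)).
\]
Condition on the sampled vertices. For a pair $(v,v')$ outside $A^+$ that is not bad, apply (H) to $I=A\cup\{v,v'\}$. It shows that $s_\theta(v)$ is a uniform sign, independent of the training sample and of $(x_\theta(v),x_\theta(v'),s_\theta(v'))$. Such pairs contribute nothing to the second moment of $Z$, so $\E[Z^2\mid A]\le b_2$.

If $b_1\le\eps/8$ and $Z\le\eps/8$, then $\Ex(\hat f)\ge\eps/2$. By Chebyshev's inequality, every estimator therefore satisfies, on average over $\theta$,
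\begin{equation}\label{eq:Phi}
\PP\big(\Ex(\hat f)\ge\eps/2\big)\ge\Phi(\Hy):=\E_A\Big[\mathbf 1\{A\in\mathcal I\}\Big(1-\frac{8b_1}\eps-\frac{64b_2}{\eps^2}\Big)\Big].
\end{equation}
The quantity $\Phi(\Hy)\le1$ does not depend on the estimator.

\paragraph{Step 2: Choice of the hypergraph.}
Make each $k$-subset of $[m]$ an edge independently, with probability $1-e^{-t/n^k}\le t/n^k$. A fixed set $A$ of at most $n$ vertices is independent with probability at least $e^{-t}$. This event involves only the $k$-subsets of $A$.

A vertex in $A^+\setminus A$ lies in an edge with $k-1$ vertices of $A$. A bad pair of distinct vertices lies in an edge with $k-2$ vertices of $A$. Using $t\ge1/n$, we obtain
\[
\E[b_1\mid A\in\mathcal I]\le\frac nm+\frac tn\le\frac{2t}n,\qquad
\E[b_2\mid A\in\mathcal I]\le\frac1m+\frac t{n^2}\le\frac{2t}{n^2}.
\]
Since $n\eps\ge1$, it follows that $\E\,\Phi(\Hy)\ge e^{-t}\big(1-144t/(n\eps)\big)$.

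The definition of $N$ gives $N\ge\max\{k,n\}$. It also shows that the probability that some set of $N$ vertices is independent is at most
\[
m^N\exp\big(-t(N/k)^kn^{-k}\big)\le m^{-N}\le n^{-3n}\le e^{-t}\,\frac t{n\eps}.
\]
Hence some hypergraph has no independent set of size $N$ and satisfies $\Phi(\Hy)\ge e^{-t}(1-145t/(n\eps))$. We fix it. Part (a) follows from \eqref{eq:Phi}.

\paragraph{Step 3: The aggregation step.}
We turn to (b). We may assume $\tau\ge20$, by increasing $C_k$. Fix $P$ and define the gain
\[
G(g)=L(0)-L(g)=2\langle\eta,g\rangle-\|g\|^2 .
\]
Let $\theta$ maximize $|\langle\eta,h_\theta\rangle|$, and call the maximum $\Gamma\le2$. Every $f\in\F$ has $G(f)\le2\eps\Gamma$.

Let $z=\max_{g\in\mathcal L}|\langle\eta,g\rangle|$. Every $g\in\mathcal L$ is bounded by $1$. Choosing $i/\tau$ closest to $\langle\eta,g\rangle/2$ shows that some candidate has gain at least $\frac34z^2-C/\tau$. By (R), $|\mathcal L|\le\tau^k+1$. Proposition~\ref{pr:mid} then gives
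\begin{equation}\label{eq:agg}
\Ex(\hat f)\le2\eps\Gamma-\tfrac34z^2+C_k\frac{\log T}T,
\end{equation}
both in expectation and with probability at least $0.9$, conditionally on the first $\tau$ observations.

Let $\pi$ be the $P_X$-mass that remains in the support of $h_\theta$ after its $2N$ heaviest points are removed. If the support has at most $2N$ points, set $\pi=0$. The next two steps treat small and large $\pi$.

\paragraph{Step 4: Memorization.}
For $x\in\X_0$, let $\omega_x=P(X=x)$ and $\nu_x=1-(1-\omega_x)^\tau$. Set $u=\sum_x\omega_x\nu_x\eta(x)^2$. Then $\E\langle\eta,\hat g\rangle=u/2$.

Deleting one of $j$ observations at a point $x$ changes $\langle\eta,\hat g\rangle$ by at most $4\omega_x/j$. If $J\sim\operatorname{Bin}(\tau-1,\omega_x)$, then
\[
\E\frac{\omega_x^2}{(J+1)^2}\le\E\frac{2\omega_x^2}{(J+1)(J+2)}\le\frac2{\tau^2}.
\]
By (F6), $\operatorname{Var}\langle\eta,\hat g\rangle\le32/\tau$. Therefore
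\begin{equation}\label{eq:mem}
\E z^2\ge\frac{u^2}4,\qquad \PP\Big(z^2\ge\frac{u^2}8-\frac{320}\tau\Big)\ge0.9 .
\end{equation}
Since $(1-\omega_x)^\tau\le(1+\tau\omega_x)^{-1}$, we have $\omega_x/\nu_x\le\omega_x+1/\tau$ whenever $\omega_x>0$. Cauchy--Schwarz on the $2N$ heaviest points gives $\Gamma\le\sqrt{u(1+2N/\tau)}+2\pi$. Maximizing over $u$, we get
\begin{equation}\label{eq:small}
2\eps\Gamma-\tfrac3{32}u^2\le4\eps\pi+C\eps^{4/3}(1+N/T)^{2/3}.
\end{equation}

\paragraph{Step 5: Decoding.}
Suppose $\pi>0$, and let $q$ be the probability that $\theta$ is revealed. On this event, $z\ge\Gamma$. We claim that
\begin{equation}\label{eq:q}
q\ge0.9\Big(1-\exp\big(-c_k(\tau\pi)^kN^{1-k}\big)\Big)-e^{-\tau/6}.
\end{equation}
Draw $\ell=\lceil20N/\pi\rceil$ i.i.d.\ covariates. While fewer than $2N$ distinct points of the support of $h_\theta$ have been seen, each draw is a new such point with probability at least $\pi$. The expected time to see $2N$ of them is thus at most $2N/\pi$. By Markov's inequality, the $\ell$ draws contain $2N$ such points with probability at least $0.9$.

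Any $N$ vertices contain an edge. Removing edges greedily, we find at least $N/k$ disjoint edges among these $2N$ points. If $\ell\le\tau$, this already gives $q\ge0.9$.

Otherwise, keep each draw independently with probability $\rho=\tau/(2\ell)\ge\tau\pi/(42N)$. One of the disjoint edges survives with conditional probability at least $1-\exp(-\rho^kN/k)$. By Chernoff's bound, more than $\tau$ draws are kept with probability at most $e^{-\tau/6}$. Given their number, the kept draws are i.i.d., so when there are at most $\tau$ of them they can be completed to a sample of size $\tau$. This proves \eqref{eq:q}.

\paragraph{Step 6: Conclusion for (b).}
For the bound in expectation, let $\pi_0=(\eps N^{k-1}\tau^{-k})^{1/(k+1)}$. If $\pi\le\pi_0$, then \eqref{eq:agg}, \eqref{eq:mem} and \eqref{eq:small} give $\E\,\Ex(\hat f)\le4\eps\pi_0+C_kB$.

If $\pi>\pi_0$, use $(\tau\pi_0)^kN^{1-k}=\eps/\pi_0$ in \eqref{eq:q}. This gives
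\[
\E z^2\ge q\Gamma^2\ge c_k\min\{1,\eps/\pi_0\}\,\Gamma^2-4e^{-\tau/6}.
\]
Insert this in \eqref{eq:agg} and maximize over $\Gamma$. The result is $\E\,\Ex(\hat f)\le C_k(\eps^2+\eps\pi_0+T^{-1}\log T)$. Since $\eps^2\le B$, the first claim follows.

For the bound in probability, let $\pi_1=C_kN^{1-1/k}/\tau$, with $C_k$ so large that \eqref{eq:q} gives $q\ge0.8$ whenever $\pi>\pi_1$. In that case, \eqref{eq:agg} yields $\Ex(\hat f)\le C_k(\eps^2+T^{-1}\log T)$ with probability at least $0.7$. If $\pi\le\pi_1$, then \eqref{eq:agg}, \eqref{eq:mem} and \eqref{eq:small} yield $\Ex(\hat f)\le4\eps\pi_1+C_kB$ with probability at least $0.8$.

\paragraph{Step 7: Proof of (c).}
Fix $T$ points. If those in the support of $h_\theta$ include an edge, then by (R) these $k$ points determine $\theta$. Otherwise, $h_\theta$ is nonzero at fewer than $N$ distinct points among them. Hence the functions $\pm h_\theta$ have at most $2(T^k+(2T+1)^N)$ restrictions to the $T$ points.

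Taking a convex hull does not change the Rademacher average. By (F3), that of $\F$ is at most $C\eps\sqrt{N\log(T)/T}$. Symmetrization and (F1) give the same bound, up to a constant, for the expected excess risk of the empirical risk minimizer.

Steps 3--7 never require $P_X(\X_0)=1$, and all the estimators vanish outside $\X_0$. This proves the last sentence of the proposition.\qed

\section{Proofs of Theorems~\ref{th:fixed} and~\ref{th:tight}}\label{app:sep}

\subsection{Proof of Theorem~\ref{th:fixed}}

Here constants depend on $\beta$.

\paragraph{The class.}
Let $a=1/\beta>2$, so that $a<(4a-2)/3$. Choose an integer $k\ge2$ so large that
\begin{equation}\label{eq:p}
p:=\frac{ak+1}{k-1}<\min\Big\{\frac{4a-2}3,\ a+\frac12\Big\}.
\end{equation}
Set $b=a+1/(2k)$ and $\beta'=1/b$. For $j\ge j_0$, with $j_0$ large enough, apply Proposition~\ref{pr:block} with
\[
\eps_j=2^{-j},\qquad n_j=\lceil2^{jb}\rceil,\qquad t_j=1/j .
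\]
This gives classes $\F_j$ on disjoint finite sets $\X_j$. Their parameters satisfy $N_j^{k-1}\le Cj^22^{jbk}$. Since $bk<p(k-1)$, we have $N_j\le C\eps_j^{-p}$.

Let $\F$ be the set of functions on $\bigcup_j\X_j$ whose restriction to each $\X_j$ lies in $\F_j$. It is convex and symmetric.

\paragraph{Lower bound.}
Let $j$ be the smallest index with $n_j\ge T$. Then $\eps_j\ge cT^{-\beta'}$. For distributions supported on $\X_j$, the excess risks with respect to $\F$ and $\F_j$ coincide. Part (a) of Proposition~\ref{pr:block} gives (ii), because $t_j\to0$.

\paragraph{Upper bound.}
The gain $G$ is additive over the sets $\X_j$. We may therefore use a different estimator on each $\X_j$ and add up the excess risks. Let $T\ge2$ and $r=T^{-\beta}$, so that $1/T=r^a$.
\begin{itemize}
\item If $\eps_j\le r$, predict zero. The excess risk is at most $4\eps_j$, and these terms sum to at most $8r$.
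\item If $\eps_j\ge r^{3/4}$, use the empirical risk minimizer. By (c) and since $p>2$, the sum is at most $Cr^{\frac34(1-\frac p2)+\frac a2}\sqrt{\log T}$. By \eqref{eq:p}, the exponent exceeds $1$, so the sum is $O(r)$.
\item If $r<\eps_j<r^{3/4}$, use Algorithm~\ref{alg:mda}. By (b) and the identity $p(k-1)=ak+1$, the expected excess risk is at most
\[
C\Big[\eps_j^{4/3}+\eps_j^{\frac{4-2p}3}r^{\frac{2a}3}+\eps_j\Big(\frac r{\eps_j}\Big)^{\frac{ak}{k+1}}+\frac{\log T}T\Big].
\]
The first three terms form geometric series in $j$. The first sums to $O(r)$. The second sums to $O(r^{(4-2p+2a)/3})$, which is $O(r)$ by \eqref{eq:p}. The third sums to $O(r)$ because $ak>k+1$. The last contributes $O(T^{-1}\log^2T)=O(r)$.
\end{itemize}
This proves (i).\qed

\subsection{Proof of Theorem~\ref{th:tight}}

In both parts we apply Proposition~\ref{pr:block} with $n=T$ large.

\paragraph{Part (i).}
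Take $k=6$, $\eps=T^{-7/8}$ and $t=1/\log T$. Then $N^5\le CT^6\log^2T$, and (b) gives
\[
V_T\le C\big(T^{-31/30}\log^{4/15}T+T^{-1}\log T+T^{-1}\log^{2/7}T\big)\le CT^{-1}\log T .
\]
The probability in (a) tends to one.

\paragraph{Part (ii).}
Choose $k$ such that $\kappa\big(\frac43-\frac2{k-1}\big)>1$. Take $\eps=T^{-1/(k+3)}$, $t=\eps^{-k}=T\eps^3$ and $\delta=e^{-t}/2$. For large $T$, part (a) gives $Q_{T,\delta}\ge\eps/2$.

We have $N^{k-1}\le C_k\eps^kT^k\log T$, and hence $N/T\le C_k(\eps^{-3}\log T)^{1/(k-1)}$. In both bounds of (b), the term added to $B$ is at most $C_k\eps^2\log T$. Therefore
\[
V_T+Q_{T,1/2}+\tfrac1T\le C_k\,\eps^{\frac43-\frac2{k-1}}\log T,\qquad
\sqrt{\log(1/\delta)/T}\le2\eps^{3/2}.
\]
The right-hand side of the inequality in (ii) is thus $o(\eps)$ as $T\to\infty$.\qed

\section{Technical lemmas}\label{app:tech}

We use the following standard facts; see \cite{BLM,Ver}.
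\begin{enumerate}
\item[(F1)] \emph{Contraction.} If the $\phi_i$ are $\Lambda$-Lipschitz and $A\subset\mathbb R^T$, then $\E\sup_{z\in A}\sum_i\sigma_i\phi_i(z_i)\le\Lambda\,\E\sup_{z\in A}\sum_i\sigma_iz_i$.
\item[(F2)] \emph{Convex concentration.} If $U$ is convex and $\Lambda$-Lipschitz on $\mathbb R^T$, then $\log\E e^{\lambda(U(\sigma)-\E U(\sigma))}\le C\lambda^2\Lambda^2$ for $\lambda\ge0$.
\item[(F3)] \emph{Chaining.} We have $\Rad_T(\gamma)\le C\inf_{0\le\alpha\le\gamma}\{\alpha+T^{-1/2}\int_\alpha^\gamma\sqrt{H(u/2)}\,du\}$. A set of $K$ vectors in $[-1,1]^T$ has Rademacher average at most $\sqrt{2\log(K)/T}$.
\item[(F4)] \emph{Maurey's lemma.} In any $L^2(\mu)$, the convex hull of $K$ functions bounded by $\eps$ has a $\gamma$-cover of size $K^{\lceil\eps^2/\gamma^2\rceil}$.
\item[(F5)] \emph{Fano's inequality.} If $K$ distributions have pairwise Kullback--Leibler divergences at most $D$, every test between them has average error at least $1-(D+\log2)/\log K$.
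\item[(F6)] \emph{Efron--Stein inequality.} If $Z$ is a function of independent observations and $Z_{(i)}$ does not depend on the $i$-th one, then $\operatorname{Var}Z\le\sum_i\E(Z-Z_{(i)})^2$.
\end{enumerate}
In the next two proofs, the labels take values in $\{\pm2\}$. The divergence between two such labels with means $y$ and $y'$ is at most their $\chi^2$-divergence, which equals $(y-y')^2/(4-y'^2)$.

\begin{lemma}[Entropy from the minimax risk]\label{le:ent}
Let $\mu$ be a finitely supported probability measure and let $r^2>32W_T$. In $L^2(\mu)$, the intersection of $\F$ with a ball of radius $r$ can be covered by $K$ balls of radius $r/2$ centered in $\F$, with $\log K\le C(TW_T+\log(eT))$.
\end{lemma}

\begin{proof}
It suffices to bound the size $K$ of any $r/2$-separated subset of this intersection. Fix $x_0\in\X$. By the pigeonhole principle, some $K'\ge K/(3\sqrt T)$ of these functions have values at $x_0$ within $T^{-1/2}$ of each other. We may assume $\log K'\ge4$.

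Take these functions as regression functions, with the design
\[
\pi\mu+(1-\pi)\delta_{x_0},\qquad \pi=\min\Big\{1,\frac{\log K'}{8Tr^2}\Big\}.
\]
The divergences between the resulting samples are at most $(4T\pi r^2+1)/3\le\frac16\log K'+\frac13$. By (F5), every test errs with probability at least $1/2$. The functions are $\sqrt\pi\,r/2$-separated under this design, so
\[
W_T\ge\frac{\pi r^2}{32}=\frac1{32}\min\Big\{r^2,\frac{\log K'}{8T}\Big\}.
\]
Since $r^2>32W_T$, this forces $\log K'\le256TW_T$.
\end{proof}

\begin{lemma}[Local complexity from the minimax regret]\label{le:rad}
For every $\gamma>0$, we have $\Rad_T(\gamma)\le2(V_T+\gamma^2)^{3/4}$.
\end{lemma}

\begin{proof}
Let $v=V_T+\gamma^2$. Since $\Rad_T(\gamma)\le2$, we may assume $v\le1$. Set $a=v^{1/4}/2$. Fix $x_1,\dots,x_T$ and $g\in\F$, and let $R$ be the corresponding expectation in the definition of $\Rad_T(\gamma)$.

Given $\sigma$, generate an observation as follows. Draw $i$ uniformly in $[T]$, set $X=x_i$, and draw $Y\in\{\pm2\}$ with mean $g(x_i)+a\sigma_i$. For every function $f$,
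\[
L(g)-L(f)=\frac1T\sum_{i=1}^T\Big[2a\sigma_i(f-g)(x_i)-(f-g)(x_i)^2\Big].
\]
Averaging over $\sigma$ gives $\E[L(g)-\inf_\F L]\ge2aR-\gamma^2$.

Now reveal the drawn indices to the learner, which can only help it. Let $m_i$ be the posterior mean of $\sigma_i$. Maximizing each term above gives $\E[L(g)-L(\hat f)]\le a^2T^{-1}\sum_i\E m_i^2$. Each index is drawn once in expectation. Hence the mutual information between $\sigma_i$ and the data is at most $4a^2/(4-9/4)\le3a^2$. By Pinsker's inequality, $\E m_i^2\le6a^2$.

We conclude that $V_T\ge2aR-\gamma^2-6a^4$, that is, $R\le\frac{11}8v^{3/4}$.
\end{proof}

\end{document}
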